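\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ass}[theorem]{Assumption}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Bass}{\operatorname{Bass}^{\mathrm{spin}}_{\mathrm{arith}}}

\title{Unitary Bundles on Doubles and the Bass Notes of Spinors on Arithmetic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
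We study the spectral gap of the Dirac operator on finite covers of a closed hyperbolic spin surface. We prove that within every commensurability class of closed arithmetic surfaces these gaps are dense in an interval $[0,c]$.

We then construct covers of one arithmetic surface, of genus $g\to\infty$, whose gap is non-zero and of size $e^{-\Theta(g^2)}$, and towers whose gap is of size $e^{-\Theta(g)}$. These results answer two questions of Adve and Giri. Both proofs rest on a quantitative vanishing lemma for flat unitary bundles over the double of a bordered surface.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

\subsection{Result of Adve--Giri and the bass note spectrum}

Let $X$ be a connected, oriented, complete hyperbolic surface. Let $\cS$ be a spin structure on $X$, that is, a holomorphic line bundle with an isomorphism $\cS^{\otimes2}\cong K_X$. In a local coordinate we write the metric as $e^{2\varphi}|dz|^2$ and a section of $\cS$ as $\psi=f\sqrt{dz}$. The Dirac operator $D$ on $\cS$ is $\bar\partial$, normalised by
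\begin{equation}\label{eq:norms}
 |\psi|^2=e^{-\varphi}|f|^2,\qquad |D\psi|^2=4e^{-3\varphi}|\partial_{\bar z}f|^2 .
\end{equation}
The \emph{gap} of $X$ is
\begin{equation}
 t(X)=\inf_{\psi}\frac{\|D\psi\|}{\|\psi\|},
\end{equation}
where the norms are $L^2$ norms and $\psi\ne0$ is smooth with compact support. If $L$ is a flat unitary line bundle, then $t(X,L)$ is defined in the same way with sections of $\cS\otimes L$. Covers of $X$ always carry the pulled back metric and spin structure.

For closed $X$ the number $t(X)$ is the least modulus of a Dirac eigenvalue. It vanishes exactly when $X$ carries a holomorphic form of weight one. Following Sarnak's lectures \cite{Sa23}, one calls
\[
 \Bass=\overline{\{\,t(X)^2 : X \text{ a closed arithmetic spin surface}\,\}}
\]
the \emph{bass note spectrum} for spinors on arithmetic surfaces. Bounds relating the gaps for spinors and for functions were obtained in \cite{GPSX}.

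Since $t(\Hy)=0$, the gap tends to zero along any sequence of surfaces containing larger and larger embedded discs. Congruence covers and uniformly random covers therefore give no non-zero limit. Using abelian covers, Adve and Giri proved the following.

\begin{theorem}[Adve--Giri \cite{AG25}]\label{thm:AG}
There is a closed arithmetic spin surface with a tower of finite covers, of genus tending to infinity, along which the gap is bounded below by a positive constant.
\end{theorem}

They conclude that $\Bass$ has a non-zero limit point, and they ask whether it contains $[0,c]$ for some $c>0$ \cite[Question 1.5]{AG25}. For the Laplacian on functions the corresponding set contains $[0,\frac14]$, by Magee \cite{Ma24} and, for closed surfaces, Hide and Petri \cite{HP24}. For spinors we know of no result beyond Theorem \ref{thm:AG}.

Given a closed spin surface $X$, let $\cL(X)$ be the set of all limits $\lim_i t(Y_i)$, where the $Y_i$ are connected finite covers of $X$ whose degrees tend to infinity. This is a closed subset of $[0,\infty)$. We work under the following hypothesis.

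\begin{ass}\label{ass:refl}
$\Sigma=\Lambda\backslash\Hy$ is a closed oriented hyperbolic surface, and there is a reflection $r$ of $\Hy$ such that $\Lambda\cap r\Lambda r$ has finite index in $\Lambda$.
\end{ass}

Our first theorem gives a positive answer to the question.

\begin{theorem}\label{thm:interval}
Let $\Sigma$ satisfy Assumption \ref{ass:refl}. Then there are a finite cover $X$ of $\Sigma$, a spin structure on $X$ and a constant $c>0$ such that
\[
 [0,c]\subset\cL(X).
\]
Every closed arithmetic surface satisfies Assumption \ref{ass:refl}. In particular $[0,c^2]\subset\Bass$.
\end{theorem}

\subsection{Application to small gaps along covers}

Adve and Giri also ask whether the gap can be non-zero but exponentially small in the volume along a sequence of covers \cite[Question 1.4]{AG25}. Their motivation is a theorem of Rudd \cite{Ru23} on coexact $1$-forms of hyperbolic $3$-manifolds, whose examples are not covers of a fixed manifold. The answer is again positive, and the gap can even be much smaller than exponential. The \emph{spin doubles} in the statement are defined in Section \ref{sec:prelim}.

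\begin{theorem}\label{thm:small}
There is a closed arithmetic spin surface $X$ of genus two with the following properties, where $g_i$ denotes the genus of $Y_i$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item There are connected covers $Y_i$ of $X$ with $g_i\to\infty$, and constants $c,C>0$, such that
\[
 e^{-Cg_i^2}\le t(Y_i)\le e^{-cg_i^2}.
\]
\item For every $0<\kappa<2$ there is a tower of connected covers $\dots\to Y_2\to Y_1\to X$ with $g_i\to\infty$, and there are constants $c,C>0$, such that
\[
 e^{-Cg_i^\kappa}\le t(Y_i)\le e^{-cg_i^\kappa}.
\]
\end{enumerate}
All the $Y_i$ are spin doubles, and in this class the exponent $2$ is optimal: every closed spin double $Y$ of genus $g$ and systole at least $s_0$ satisfies $t(Y)\ge e^{-C(s_0)g^2}$.
\end{theorem}

\begin{remark}
We take two ideas from the work of Lahiry \cite{La26} on matrix orthogonal polynomials. The first is to pair a section of a flat unitary bundle on a real curve with its mirror image and to apply Stokes' theorem on one half of the curve. The boundary term has a sign, which gives a vanishing theorem for all unitary transition matrices at once \cite[\S3]{La26}. The second is to construct a Szeg\H{o} function of prescribed modulus on the universal cover, at the price of unitary monodromy \cite[\S2]{La26}. For line bundles both go back to classical work \cite{Fay73,Wi69}, and the same sign underlies the invertible double of a Dirac operator \cite{BW93}.

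A finite cover is encoded by a flat unitary bundle, so the first idea bounds gaps from below, while the second produces covers with a small gap. Our main observation is a separation of scales. Let $T$ be the maximum of the torsion function of the half surface. For the doubles that we use, the infinite Schottky cover has a gap of order at least $1/T$, whereas some finite quotient of it has a gap which is exponentially small in $T$. The range in between is filled by the switching and delocalisation argument used by Magee \cite{Ma24} for functions and by Alon and Wei \cite{AW23} for graphs, with the Schottky cover in the place of the universal cover.
\end{remark}

Section \ref{sec:prelim} fixes notation. Lower bounds for the gap are proved in Section \ref{sec:vanishing} and upper bounds in Section \ref{sec:szego}. Section \ref{sec:interp} contains the interpolation between covers, and the two theorems are proved in Sections \ref{sec:proof1} and \ref{sec:proof2}. Readers interested only in Theorem \ref{thm:small} may skip Section \ref{sec:interp}.

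\section{Riemann surface and spin bundle preliminaries}\label{sec:prelim}

Throughout, $\Delta=\operatorname{div}\operatorname{grad}$. Since the curvature is $-1$, the function $\varphi$ in \eqref{eq:norms} satisfies $\Delta\varphi=1$.

\subsection{Spin doubles}

Let $N$ be a connected oriented hyperbolic surface with non-empty geodesic boundary, which is compact or a cover of a compact one. Its double $X=N\cup\tau N$ is a complete hyperbolic surface. The reflection $\tau$ is an antiholomorphic isometry whose fixed set is $\partial N$.

\begin{definition}
We call $(X,\cS)$ a \emph{spin double} with half $N$ if $\tau$ lifts to an antiholomorphic involution of $\cS$ whose action $J$ on sections satisfies $(J\psi)^2=\overline{\tau^*(\psi^2)}$ and
\begin{equation}\label{eq:positive}
 \psi\cdot J\psi=|\psi|^2\,ds\qquad\text{along }\partial N .
\end{equation}
Here $\psi\cdot J\psi$ is a $(1,0)$-form, and $\partial N$ is oriented as the boundary of $N$.
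\end{definition}

The map $J$ is conjugate linear, and
\begin{equation}\label{eq:Jisom}
 |J\psi|=|\psi|\circ\tau,\qquad |DJ\psi|=|D\psi|\circ\tau .
\end{equation}

\begin{lemma}\label{lem:exists}
Every double $X$ has a spin structure which makes it a spin double.
\end{lemma}

\begin{proof}
Choose a square root $\cS$ of $K_N$. Over $\tau N$ take the conjugate of $\tau^*\cS$, so that each section $\psi$ over $N$ has a mirror image $J\psi$ over $\tau N$. Near a point of $\partial N$ choose a holomorphic coordinate with $N=\{\operatorname{Im}z\ge0\}$ and $\tau(z)=\bar z$. We declare that $\sqrt{dz}$ over $N$ and $J\sqrt{dz}$ over $\tau N$ together form a holomorphic frame.

This does not depend on the sign of the root. If $w$ is a second such coordinate, then $w'>0$ on the real axis. Thus $\sqrt{w'}$ is real there and is compatible with the reflection, and we obtain a spin structure on $X$. In the frame above $J(f\sqrt{dz})=\overline{f(\bar z)}\sqrt{dz}$. Hence $\psi\cdot J\psi=|f|^2dx=|\psi|^2ds$ on the real axis.
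\end{proof}

Now let $N$ be compact. The group $F=\pi_1(N)$ is free of rank at least two, and the fold $X\to X/\tau=N$ induces a surjection $\pi_1(X)\to F$. A subgroup $H\le F$ defines a cover $N_H$ of $N$. The cover of $X$ defined by the preimage of $H$ is the double of $N_H$, and it is a spin double because $J$ pulls back to it. For $H=\{1\}$ we get the \emph{Schottky cover} $\widetilde X$, the double of the universal cover $\widetilde N\subset\Hy$. A unitary character $\chi$ of $F$ defines a flat unitary line bundle $L_\chi$ on $X$.

\subsection{The torsion function}

For compact $N$ let $u\ge0$ be the solution of
\begin{equation}
 \Delta u=-1\ \text{ in }N,\qquad u=0\ \text{ on }\partial N,
\end{equation}
and put
\[
 T=\max_N u,\qquad A=\max_{\partial N}|\partial_\nu u|,\qquad \bar u=\frac1{\area(N)}\int_Nu .
\]
We extend $u$ to $X$ by $u\circ\tau=u$ and pull it back to the covers just described. The numbers $T$ and $A$ do not change when $N$ is replaced by a finite cover.

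\begin{lemma}\label{lem:torsion}
Let $V=\area(N)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If the systole of $X$ is at least $s_0$, then $1+T+A\le C(s_0)V^2$.
\item If $\bar\delta$ is the mean over $N$ of the distance $\delta$ to $\partial N$, then $\bar u\ge\bar\delta^{\,2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a regular value $s\in(0,T)$ let $\mu(s)$ be the area of $\{u>s\}\cap N$, and let $\ell(s)$ be the length of its boundary. We claim that
\begin{equation}\label{eq:iso}
 \ell(s)^2\ge\min\{s_0^2,\,4\pi\mu(s)\}.
\end{equation}
If $\ell(s)<s_0$, then every boundary curve bounds a disc in $X$. The complement of these discs is connected and misses the boundary curves. It meets the closed geodesics $\partial N$, so it is disjoint from $\{u>s\}\cap N$. The isoperimetric inequality for each disc now gives \eqref{eq:iso}.

The integral of $|\nabla u|$ over the boundary curves equals $\mu(s)$. By the coarea formula and Cauchy--Schwarz, $\ell^2\le-\mu\mu'$ almost everywhere. With \eqref{eq:iso} this gives $1\le-\mu'\cdot\bigl(\mu/s_0^2+1/(4\pi)\bigr)$, and integration over $(0,T)$ yields
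\[
 T\le\frac{V^2}{2s_0^2}+\frac V{4\pi}.
\]

A geodesic arc perpendicular to $\partial N$ at both ends doubles to a closed geodesic, so its length is at least $s_0/2$. Hence $\{\delta\le\delta_0\}$, with $\delta_0=s_0/5$, is a union of disjoint embedded collars. There the function
\[
 v=\beta\arctan(\sinh\delta)-\log\cosh\delta
\]
satisfies $\Delta v=-1$ for any constant $\beta$. Choose $\beta$ so that $v=T$ when $\delta=\delta_0$. The maximum principle gives $0\le u\le v$ on the collars, so $A\le\beta\le C(s_0)(1+T)$. As $V\ge2\pi$, statement (i) follows.

(ii) We have $\int_N|\nabla u|^2=\int_Nu$ and $|\nabla\delta|\le1$. Therefore $\int_N\delta=\int_N\nabla u\cdot\nabla\delta\le(\int_Nu)^{1/2}V^{1/2}$.
\end{proof}

\section{Vanishing lemma and lower bounds for the gap}\label{sec:vanishing}

\subsection{A vanishing lemma}

Let $X$ be a spin double with half $N$. Split the components of $\partial N$ into two classes, $\partial N=B_0\sqcup B_1$. For $|\theta|<\pi$ let $E_\theta$ be the flat unitary line bundle obtained by gluing the trivial bundles over $N$ and $\tau N$ by $1$ along $B_0$ and by $e^{i\theta}$ along $B_1$. Thus $E_0$ is trivial. For a section $\psi$ of $\cS\otimes E_\theta$ we write
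\[
 I(\psi)=\int_{\partial N}|\psi|^2ds .
\]
The next lemma is the Stokes argument of \cite[\S3]{La26}, applied to sections which need not be holomorphic.

\begin{lemma}\label{lem:stokes}
Every smooth, compactly supported section $\psi$ of $\cS\otimes E_\theta$ satisfies
\[
 \cos(\theta/2)\,I(\psi)\le\|D\psi\|\,\|\psi\| .
\]
\end{lemma}

\begin{proof}
The section $\psi$ consists of sections $\psi_1$ over $N$ and $\psi_2$ over $\tau N$, with $\psi_2=\psi_1$ on $B_0$ and $\psi_2=e^{i\theta}\psi_1$ on $B_1$. Consider the $(1,0)$-form $\omega=\psi_1\cdot J\psi_2$ on $N$. By \eqref{eq:positive},
\[
 \int_{\partial N}\omega=\int_{B_0}|\psi|^2ds+e^{-i\theta}\int_{B_1}|\psi|^2ds .
\]
Multiplying by $e^{i\theta/2}$ and taking the real part, we see that the modulus of this number is at least $\cos(\theta/2)I(\psi)$.

If $\omega=f_1f_2\,dz$ locally, then $d\omega=2i\,\partial_{\bar z}(f_1f_2)\,dx\wedge dy$. By \eqref{eq:norms} the density of $d\omega$ with respect to hyperbolic area has modulus at most $|D\psi_1||J\psi_2|+|\psi_1||DJ\psi_2|$. Stokes' theorem and \eqref{eq:Jisom} give
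\[
 \Bigl|\int_{\partial N}\omega\Bigr|\le\|D\psi_1\|\,\|\psi_2\|+\|\psi_1\|\,\|D\psi_2\|\le\|D\psi\|\,\|\psi\| .\qedhere
\]
\end{proof}

\subsection{A weighted identity}

To pass from the boundary to the interior we use the Bochner--Kodaira--H\"ormander identity with a multiple of $u$ as weight. Let $N$ be compact or a cover of a compact surface, with $u$ pulled back in the second case. Fix $\epsilon>0$ and let $\|\cdot\|_\epsilon$ be the $L^2$ norm for $e^{-\epsilon u}$ times the area measure. For $\psi=f\sqrt{dz}$, in a local flat unitary frame of $E_\theta$, put
\[
 |D'\psi|^2=4e^{-3\varphi}\,|\partial_zf-f\,\partial_z\phi|^2,\qquad \phi=\varphi+\epsilon u .
\]
This does not depend on the coordinate, since $\partial_zf-f\partial_z\phi$ is the $(1,0)$ part of the Chern connection of the metric $e^{-\epsilon u}|\cdot|^2$.

\begin{lemma}\label{lem:bochner}
For every smooth, compactly supported section $\psi$ of $\cS\otimes E_\theta$,
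\begin{equation}\label{eq:bochner}
 \|D'\psi\|_\epsilon^2\le\|D\psi\|_\epsilon^2+(1-\epsilon)\|\psi\|_\epsilon^2+2\epsilon A\,I(\psi).
\end{equation}
Moreover, away from $\partial N$ the function $\varrho=e^{-\epsilon u}|\psi|^2$ satisfies
\begin{equation}\label{eq:gradient}
 |\nabla\varrho|\le e^{-\epsilon u}\bigl(|D\psi|+|D'\psi|\bigr)|\psi| .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that the weight $u$ is replaced by a smooth function. The commutator of $\partial_{\bar z}$ and $\partial_z-\partial_z\phi$ is $-\partial_z\partial_{\bar z}\phi$, and $\Delta\varphi=1$. Integration by parts therefore gives
\[
 \|D'\psi\|_\epsilon^2-\|D\psi\|_\epsilon^2=\int_X(1+\epsilon\Delta u)\varrho=\int_X\varrho-\epsilon\int_X\nabla u\cdot\nabla\varrho .
\]
The equality of the outer terms persists for the Lipschitz function $u$, by mollification and dominated convergence. Green's formula on $N$ and on $\tau N$ shows that
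\[
 -\int_X\nabla u\cdot\nabla\varrho=-\int_X\varrho+2\int_{\partial N}|\partial_\nu u|\,|\psi|^2ds,
\]
which proves \eqref{eq:bochner}. Inequality \eqref{eq:gradient} follows from $|\nabla\varrho|=2e^{-\varphi}|\partial_z\varrho|$ and
\[
 \partial_z\varrho=e^{-\phi}\bigl((\partial_zf-f\partial_z\phi)\bar f+f\,\overline{\partial_{\bar z}f}\,\bigr).\qedhere
\]
\end{proof}

\subsection{The two lower bounds}

The first bound applies with the same constants to the doubles of all finite covers of $N$.

\begin{proposition}\label{prop:all}
If $X$ is a closed spin double and $|\theta|<\pi$, then
\[
 t(X,E_\theta)\ge\frac{\cos(\theta/2)\,e^{-2T}}{1+4A}.
\]
\end{proposition}

\begin{proof}
Let $\|\psi\|=1$ and $s=\|D\psi\|$. We may assume that $s\le1$. Take $\epsilon=2$ in \eqref{eq:bochner} and drop the left-hand side. With Lemma \ref{lem:stokes} we get
\[
 e^{-2T}\le s^2+4A\,I(\psi)\le\frac{(1+4A)\,s}{\cos(\theta/2)}.\qedhere
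\]
\end{proof}

On the Schottky cover the exponential loss can be avoided. The reason is that $\widetilde N$ carries a function with bounded gradient and Laplacian one. This use of a Busemann function is in the spirit of McKean \cite{McK70} and of Donnelly and Fefferman \cite{DF83}.

\begin{proposition}\label{prop:schottky}
If $X$ is a closed spin double, then
\[
 t(\widetilde X)\ge\frac1{40(1+T+A)}.
\]
\end{proposition}

\begin{proof}
Put $\epsilon=(1+T+A)^{-1}$, so that $0\le\epsilon u\le1$ and $\epsilon A\le1$. Let $\psi$ be a smooth, compactly supported section of $\cS$ over $\widetilde X$ with $\|\psi\|_\epsilon=1$. Write $a=\|D\psi\|_\epsilon$ and $a'=\|D'\psi\|_\epsilon$. Lemma \ref{lem:stokes} on $\widetilde X$, with $\theta=0$, gives $I(\psi)\le e\,a\le3a$. By \eqref{eq:bochner},
\begin{equation}\label{eq:upper}
 a'^2\le a^2+1-\epsilon+6a .
\end{equation}

Regard $\widetilde N$ as a convex subset of the upper half plane and put $b=-\log\operatorname{Im}z$. Then $\Delta b=1$ and $|\nabla b|=1$. On the other half of $\widetilde X$ we use $b\circ\tau$. The divergence theorem on both halves and \eqref{eq:gradient} give
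\begin{equation}\label{eq:lower}
 1=\int\varrho\,\Delta b\le\int|\nabla\varrho|+2I(\psi)\le a'+7a .
\end{equation}

If $a\le\frac17$, then \eqref{eq:upper} and \eqref{eq:lower} imply $(1-7a)^2\le a^2+1-\epsilon+6a$, and hence $\epsilon\le20a$. If $a>\frac17$, the same inequality holds because $\epsilon\le1$. Finally $\|D\psi\|\ge a$ and $\|\psi\|\le\sqrt e<2$.
\end{proof}

\section{The Szeg\H{o} spinor}\label{sec:szego}

In this section $X$ is a closed spin double with half $N$. We construct a holomorphic spinor on $N$ of prescribed modulus, allowing unitary monodromy.

\begin{lemma}\label{lem:szego}
There are a unitary character $\chi$ of $F$ and a holomorphic section $\Phi$ of $\cS\otimes L_\chi$ over $N$ with $|\Phi|^2=e^u$.
\end{lemma}

\begin{proof}
On the simply connected domain $\widetilde N\subset\Hy$ the function $u+\varphi$ is harmonic, so it equals $2\operatorname{Re}h$ with $h$ holomorphic. Then $\Phi=e^h\sqrt{dz}$ satisfies $|\Phi|^2=e^u$. For $\gamma\in F$ the quotient $\gamma^*\Phi/\Phi$ is a holomorphic function of modulus one. It is therefore a constant $\chi(\gamma)$, and $\chi$ is a character.
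\end{proof}

The spinor $\Phi$ is exponentially larger inside $N$ than on $\partial N$, so cutting it off near the boundary costs very little.

\begin{proposition}\label{prop:test}
Suppose that $\bar u\ge2$. Let $\chi$ be a unitary character of $F$, and let $\Phi$ be a holomorphic section of $\cS\otimes L_\chi$ over $N$ with $\bigl|\log|\Phi|^2-u\bigr|\le R$ on $N$. Then
\[
 t(X,L_\chi)\le e^{R+1-\bar u/2}.
\]
\end{proposition}

\begin{proof}
Let $\eta=\min(u,1)$ and $V=\area(N)$. Put $\psi=\eta\Phi$ on $N$ and $\psi=0$ on $\tau N$. This section is Lipschitz, so it may be used as a test section, and $|D\psi|=|\nabla\eta||\Phi|$ on $N$. Since
\[
 \int_N|\nabla\eta|^2=\int_N\nabla\eta\cdot\nabla u=\int_N\eta\le V,
\]
and $\nabla\eta=0$ where $u>1$, we have $\|D\psi\|^2\le e^{R+1}V$. By Jensen's inequality,
\[
 \|\psi\|^2\ge e^{-R}\int_{N\cap\{u\ge1\}}e^u\ge e^{-R}(e^{\bar u}-e)V\ge e^{-R+\bar u-1}V .\qedhere
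\]
\end{proof}

\section{Interpolation between covers}\label{sec:interp}

\subsection{Permutation representations}

Let $F$ be free on $x_1,\dots,x_r$ with $r\ge2$, and let $|\gamma|$ be the word length. For a finite sum $P=\sum_\gamma P_\gamma\otimes\gamma$ with $P_\gamma\in\C^{d\times d}$ and a unitary representation $\pi$ of $F$, we write $\pi(P)=\sum_\gamma P_\gamma\otimes\pi(\gamma)$. We denote the trivial representation by $\mathbf 1$ and the regular representation by $\lambda$.

A finite $F$-set is identified with its permutation representation. Its \emph{girth} is the least length of a non-trivial element of $F$ which has a fixed point. We use two published results, the first due to Bordenave and Collins.

\begin{theorem}[\cite{BC19}, \cite{DJPP13}]\label{thm:BC}
Let $\alpha_n$ be a uniformly random homomorphism from $F$ to the symmetric group $S_n$. Let $\alpha_n^0$ be its representation on the vectors in $\C^n$ with sum zero. As $n\to\infty$:
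\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item for every $d$ and every $P$ as above, $\|\alpha_n^0(P)\|\to\|\lambda(P)\|$ in probability;
\item the numbers of cycles of lengths $1,\dots,\ell$ in the Schreier graph of $\alpha_n$ converge jointly to independent Poisson variables. In particular, the probability that the girth exceeds $\ell$ has a positive limit.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:switch}
Suppose that $P_{\gamma^{-1}}=P_\gamma^*$ for all $\gamma$. Let $\sigma$ be a finite $F$-set, and let $\mu$ satisfy
\[
 \mu_0:=\max\{\|\mathbf 1(P)\|,\|\lambda(P)\|\}<\mu\le\|\sigma(P)\| .
\]
Then for all $\varepsilon>0$ and $\ell\ge1$ there is a finite $F$-set $\rho$ of girth greater than $\ell$ with $\mu\le\|\rho(P)\|<\mu+\varepsilon$.
\end{lemma}

\begin{proof}
Choose $L$ with $P_\gamma=0$ for $|\gamma|>L$, and put $M=\sum_\gamma\|P_\gamma\|$. Choose $m$ with $4LM(\mu_0/\mu)^{2m}<\varepsilon$. We may assume that $\ell\ge2mL$.

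\emph{The end points of the path.} By Theorem \ref{thm:BC} there is an action $\beta$ of $F$ on a finite set $B$, of girth greater than $\ell$, with $\|\beta(P)\|<\mu$. Put $Q=\sum_\gamma(P_\gamma\otimes\beta(\gamma))\otimes\gamma$. Since $\beta\otimes\lambda$ is a multiple of $\lambda$, we have $\|\lambda(Q)\|=\|\lambda(P)\|$. Applying Theorem \ref{thm:BC}(i) to $Q$, we find $n\ge|\sigma|$ and an action $\alpha$ on $\{1,\dots,n\}$ with $\|\alpha^0(Q)\|<\mu$. The representation $\beta\times\alpha$ is $\beta\oplus(\beta\otimes\alpha^0)$, so
\[
 \|(\beta\times\alpha)(P)\|<\mu .
\]
Add fixed points to $\sigma$ until it acts on $\{1,\dots,n\}$. As $\beta$ has an invariant vector,
\[
 \|(\beta\times\sigma)(P)\|\ge\mu .
\]

\emph{The path.} Any family of permutations $s_{i,b}\in S_n$ defines an action on $B\times\{1,\dots,n\}$ by
\[
 x_i\cdot(b,j)=\bigl(\beta(x_i)b,\ s_{i,b}(j)\bigr).
\]
All these actions map onto $\beta$, so they have girth greater than $\ell$. We can pass from $\beta\times\sigma$ to $\beta\times\alpha$ in finitely many steps, each of which multiplies one $s_{i,b}$ by a transposition. Hence there are two consecutive actions $\rho,\rho'$ with
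\begin{equation}\label{eq:cross}
 \|\rho'(P)\|<\mu\le\|\rho(P)\| .
\end{equation}

\emph{Delocalisation.} Let $v$ be a unit eigenvector of the self-adjoint matrix $\rho(P)$ whose eigenvalue has modulus $\|\rho(P)\|$. We view $v$ as a $\C^d$-valued function on $B\times\{1,\dots,n\}$. Let $\iota_\xi$ be the inclusion of $\C^d$ at a point $\xi$. By the girth condition, $\iota_\xi^*\rho(P)^{2m}\iota_\xi$ is the coefficient of the identity in $P^{2m}$. Its norm is therefore at most $\|\lambda(P)\|^{2m}$, and
\[
 \mu^m|v(\xi)|\le|\iota_\xi^*\rho(P)^mv|\le\|\rho(P)^m\iota_\xi\|\le\mu_0^m .
\]

For $|\gamma|\le L$ the permutations $\rho(\gamma)$ and $\rho'(\gamma)$ differ at no more than $2L$ points. Consequently
\[
 \bigl|\langle(\rho(P)-\rho'(P))v,v\rangle\bigr|\le4LM\max_\xi|v(\xi)|^2<\varepsilon .
\]
Thus $\|\rho(P)\|<\|\rho'(P)\|+\varepsilon$, and the lemma follows from \eqref{eq:cross}.
\end{proof}

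\subsection{Reduction of the Dirac operator to a matrix polynomial}

\begin{proposition}\label{prop:fill}
Let $X$ be a closed spin double and let $\chi$ be a unitary character of $F$. Then $\cL(X)$ contains every $s$ with
\[
 t(X,L_\chi)<s<\min\{t(X),\,t(\widetilde X)\}.
\]
\end{proposition}

\begin{proof}
Let $\Omega$ be a relatively compact Borel fundamental domain for $F$ in $\widetilde X$. Let $k(x,y)$ be the kernel of $e^{-D^*D}$ on $\widetilde X$. For $\gamma\in F$ let $h_\gamma$ be the Hilbert--Schmidt operator on $L^2(\Omega,\cS)$ with kernel $k(x,\gamma y)$. Then $h_{\gamma^{-1}}=h_\gamma^*$.

The kernel $k$ is the periodisation of the corresponding heat kernel on $\Hy$. By the Lichnerowicz formula and Kato's inequality, the latter is bounded by a constant times the scalar heat kernel, which has Gaussian decay. Orbits of $\pi_1(X)$ in $\Hy$ grow only exponentially, so
\begin{equation}\label{eq:l1}
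 \sum_{\gamma\in F}\|h_\gamma\|<\infty .
\end{equation}

Let $\pi$ be a finite dimensional unitary representation of $F$, or let $\pi=\lambda$. Spinors on $X$ twisted by $\pi$ are equivariant spinors on $\widetilde X$, and the heat operator on them is $\pi(h)=\sum_\gamma h_\gamma\otimes\pi(\gamma)$. Writing $t(\pi)$ for the twisted gap, we obtain
\begin{equation}\label{eq:heat}
 \|\pi(h)\|=e^{-t(\pi)^2}.
\end{equation}
Here $t(\mathbf 1)=t(X)$ and $t(\lambda)=t(\widetilde X)$. For a finite $F$-set $\rho$, the number $t(\rho)$ is the smallest gap among the connected covers of $X$ defined by the orbits of $\rho$.

By \eqref{eq:l1} and \eqref{eq:heat} the gap depends continuously on the character. Characters of finite order are dense, so one of them, say $\chi'$, has $t(\chi')<s$. The finite $F$-set $\sigma=F/\ker\chi'$ contains $\chi'$ as a subrepresentation, and thus $t(\sigma)<s$. With $\mu=e^{-s^2}$ we have
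\begin{equation}\label{eq:strict}
 \max\{\|\mathbf 1(h)\|,\|\lambda(h)\|\}<\mu<\|\sigma(h)\| .
\end{equation}

Let $\varepsilon>0$. Truncate the sum to a large ball in $F$, and compress the compact operators $h_\gamma$ by one orthogonal projection of large finite rank. This gives $P$ as in Lemma \ref{lem:switch} with $\bigl|\|\pi(P)\|-\|\pi(h)\|\bigr|<\varepsilon$ for all $\pi$. If $\varepsilon$ is small, then \eqref{eq:strict} holds for $P$ as well.

Lemma \ref{lem:switch} now gives, for any $\ell$, a finite $F$-set $\rho$ of girth greater than $\ell$ with $|e^{-t(\rho)^2}-\mu|<2\varepsilon$. One of its orbits defines a connected cover $Y$ with $t(Y)=t(\rho)$. The degree of $Y$ exceeds $\ell$, since none of $x_1,x_1^2,\dots,x_1^\ell$ has a fixed point. Letting $\varepsilon\to0$ and $\ell\to\infty$, we find that $s\in\cL(X)$.
\end{proof}

\section{Proof of Theorem \ref{thm:interval}}\label{sec:proof1}

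\subsection{Reduction to a double}

\begin{lemma}\label{lem:reduce}
Every closed arithmetic surface satisfies Assumption \ref{ass:refl}. A surface which satisfies Assumption \ref{ass:refl} is finitely covered by the double of a compact surface $N$ with disconnected geodesic boundary.
\end{lemma}

\begin{proof}
After conjugation, an arithmetic group $\Lambda$ is commensurable with the group of norm one elements of an order in a quaternion algebra $\mathcal A\subset\R^{2\times2}$. It is commensurated by $\mathcal A^\times$. The trace zero elements of $\mathcal A$ are dense among the real matrices of trace zero, so one of them has negative determinant. This element acts on $\Hy$ as a reflection.

Under Assumption \ref{ass:refl}, the reflection $r$ normalises $\Lambda\cap r\Lambda r$. It therefore acts on the corresponding finite cover $\Sigma'$ of $\Sigma$, where its fixed set is a non-empty union of disjoint simple closed geodesics. Cut $\Sigma'$ along these geodesics. Let $N'$ be one of the pieces and let $j:N'\to\Sigma'$ be the natural map. The maps $j$ on $N'$ and $r\circ j\circ\tau$ on $\tau N'$ fit together to a local isometry from the double of $N'$ to $\Sigma'$, which is a finite covering.

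If $\partial N'$ is disconnected, take $N=N'$. Otherwise let $N$ be a connected double cover of $N'$. The curve $\partial N'$ is null-homologous, so it lifts to two curves.
\end{proof}

\subsection{A chain of copies}\label{subsec:chain}

Let $X$ be a closed spin double with half $N$, and suppose that $\partial N=B_0\sqcup B_1$ with both parts non-empty. From now on $c,C$ and $c_1,c_2$ denote positive constants which depend only on these data.

For odd $k\ge3$ take copies $N^{(j)}$, indexed by $j\in\mathbb Z/2k\mathbb Z$, of $N$ when $j$ is odd and of $\tau N$ when $j$ is even. Glue $N^{(j)}$ to $N^{(j+1)}$ along $B_1$ when $j$ is odd and along $B_0$ when $j$ is even. The result $X_k$ is a connected cyclic cover of $X$ of degree $k$. Put
\[
 N_k=N^{(1)}\cup\dots\cup N^{(k)} .
\]
We write $u_k,T_k,A_k,\bar u_k$ for the torsion data of $N_k$.

\begin{lemma}\label{lem:chain}
The surface $X_k$ is a spin double with half $N_k$, and
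\[
 1+T_k+A_k\le Ck^2,\qquad \bar u_k\ge ck^2,\qquad t(X_k)\ge c/k .
\]
\end{lemma}

\begin{proof}
The reflection $\tau$ lifts to the reflection $\tau_k$ of $X_k$ which exchanges $N^{(j)}$ and $N^{(1-j)}$. It exhibits $X_k$ as the double of $N_k$, and $J$ pulls back to a lift of $\tau_k$. Since $k$ is odd, both end pieces $N^{(1)}$ and $N^{(k)}$ map onto $N$ rather than onto $\tau N$. Hence \eqref{eq:positive} holds on all of $\partial N_k$.

The systole of $X_k$ is at least that of $X$, so Lemma \ref{lem:torsion}(i) gives the first estimate. Let $d_0>0$ be the distance from $B_0$ to $B_1$ in $N$. Points of $N^{(j)}$ lie at distance at least $d_0\min(j-1,k-j)$ from $\partial N_k$. The mean distance to the boundary is thus at least $d_0k/9$, and Lemma \ref{lem:torsion}(ii) gives the second estimate.

Finally, decompose the spinors on $X_k$ under the cyclic deck group. This gives
\[
 t(X_k)=\min_{|j|\le(k-1)/2}t\bigl(X,E_{2\pi j/k}\bigr).
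\]
For these angles $\cos(\theta/2)\ge\sin(\pi/2k)\ge1/k$. The third estimate follows from Proposition \ref{prop:all} applied to $X$.
\end{proof}

\subsection{Conclusion of the proof}

By Lemmas \ref{lem:reduce} and \ref{lem:exists}, the surface $\Sigma$ has a finite cover $X$ as in Section \ref{subsec:chain}. Let $\widetilde X_k$ be the Schottky cover of the spin double $X_k$. Proposition \ref{prop:schottky} and Lemma \ref{lem:chain} give
\[
 \min\{t(X_k),\,t(\widetilde X_k)\}\ge c_1k^{-2}.
\]
Apply Lemma \ref{lem:szego} to $N_k$, and then Proposition \ref{prop:test} with $R=0$. For every large odd $k$ we obtain a unitary character $\chi$ of $\pi_1(N_k)$ with
\[
 t(X_k,L_\chi)\le e^{-c_2k^2}.
\]
By Proposition \ref{prop:fill},
\[
 \bigl(e^{-c_2k^2},\,c_1k^{-2}\bigr)\subset\cL(X_k)\subset\cL(X).
\]
For all odd $k$ beyond some $k_0$, the intervals belonging to $k$ and $k+2$ overlap. Their left end points tend to zero, so their union is an interval $(0,c)$. As $\cL(X)$ is closed, it contains $[0,c]$. Finite covers of arithmetic surfaces are arithmetic, which gives the last statement of the theorem. \qed

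\section{Proof of Theorem \ref{thm:small}}\label{sec:proof2}

The character in Lemma \ref{lem:szego} need not have finite order, so in general we do not control the degree of a cover with small gap. We now choose $N$ so that a character of order at most two suffices.

\subsection{A hyperelliptic chain}

Let $N$ be the pair of pants glued from two regular right-angled hexagons. Let $X$ be its double, with a spin structure from Lemma \ref{lem:exists}. The surface $X$ has genus two and is tiled by four such hexagons. Its fundamental group therefore has finite index in the $(2,4,6)$ triangle group, which is arithmetic \cite{Ta77}. Let $B_0$ be one boundary curve of $N$, let $B_1$ be the union of the other two, and form $N_k$ and $X_k$ as in Section \ref{subsec:chain}.

\begin{lemma}\label{lem:hyperelliptic}
For every odd $k\ge3$ there are a character $\chi_k:\pi_1(N_k)\to\{\pm1\}$ and a holomorphic section $\Phi$ of $\cS\otimes L_{\chi_k}$ over $N_k$ such that $\bigl|\log|\Phi|^2-u_k\bigr|\le Ck$.
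\end{lemma}

\begin{proof}
The surface $N$ has a holomorphic isometric involution $\iota$ which preserves $B_0$ and exchanges the two curves in $B_1$. It has one fixed point, the midpoint of the seam joining these two curves. The quotient $N/\iota$ is conformally an annulus $\{1\le|x|\le q\}$, with $B_0$ lying over the inner circle. The branch value has modulus $q^{\vartheta}$ for some $0<\vartheta<1$.

By Schwarz reflection, $N_k$ is a double cover of the annulus $\{1\le|x|\le q^k\}$, branched over points $x_1,\dots,x_k$ with
\[
 |x_j|=q^{j-1+\vartheta}\quad(j\text{ odd}),\qquad |x_j|=q^{j-\vartheta}\quad(j\text{ even}).
\]
The preimage of the inner circle is connected. The cover is determined by this fact and by its branch values, so $N_k$ is the part of the curve
\[
 y^2=x\prod_{j=1}^k(x-x_j)
\]
which lies over the annulus. With $n=\lfloor k/4\rfloor$, the form
\[
 \omega=\frac{x^n}{y}\,\frac{dx}x
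\]
is holomorphic and has no zeros on $N_k$. Its local square roots in $\cS$ are determined up to sign. They define a character $\chi_k$ with values $\pm1$ and a holomorphic section $\Phi$ of $\cS\otimes L_{\chi_k}$. In a local coordinate with $\omega=f\,dz$ we have $|\Phi|^2=|f|e^{-\varphi}=:|\omega|$. Hence $\log|\omega|-u_k$ is harmonic on $N_k$.

We estimate this function on the boundary, with all error terms uniform in $j$ and $k$. On the end pieces $N^{(1)}$ and $N^{(k)}$ the form $dx/x$ is a copy of a fixed form on $N$, which has no zeros on $\partial N$. Thus $\log|dx/x|=O(1)$ on $\partial N_k$.

On $|x|=1$ we have $\log|x-x_j|=j\log q+O(1)$, and so
\[
 \log|\omega|=-\tfrac14k^2\log q+O(k).
\]
On $|x|=q^k$ we have $\log|x-x_j|=k\log q+O(1)$, and so
\[
 \log|\omega|=\bigl(nk-\tfrac12k^2\bigr)\log q+O(k)=-\tfrac14k^2\log q+O(k).
\]
By the maximum principle, $\log|\omega|-u_k=-\frac14k^2\log q+O(k)$ on all of $N_k$. Multiplying $\Phi$ by $q^{k^2/8}$ completes the proof.
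\end{proof}

\subsection{Conclusion of the proof}

Let $k$ be large and odd, and let $H$ be a subgroup of finite index $d$ in $\pi_1(N_k)$ with $H\le\ker\chi_k$. Let $Y(k,H)$ be the corresponding cover of $X_k$. It is a connected spin double, and its genus is $kd+1$. We claim that
\begin{equation}\label{eq:twosided}
 e^{-Ck^2}\le t\bigl(Y(k,H)\bigr)\le e^{-ck^2},
\end{equation}
with constants independent of $H$.

The lower bound follows from Proposition \ref{prop:all} with $\theta=0$ and from Lemma \ref{lem:chain}, because the half of $Y(k,H)$ has the torsion data $T_k$ and $A_k$. For the upper bound, the bundle $L_{\chi_k}$ becomes trivial on $Y(k,H)$, so $t(Y(k,H))\le t(X_k,L_{\chi_k})$. By Lemma \ref{lem:hyperelliptic}, Proposition \ref{prop:test} applies with $R=Ck$, while $\bar u_k\ge ck^2$. This proves \eqref{eq:twosided}.

\emph{Proof of} (i). Take $H=\ker\chi_k$. Then $d\le2$, so the genus is comparable to $k$, and \eqref{eq:twosided} is the assertion.

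\emph{Proof of} (ii). If $k$ divides $k'$ and both are odd, then the covering $X_{k'}\to X_k$ intertwines $\tau_{k'}$ and $\tau_k$. It therefore induces a map $N_{k'}\to N_k$ which commutes with the folds. We place all base points over one point of $B_0$, on the boundary of $N^{(1)}$.

We choose large odd numbers $k_1\mid k_2\mid\cdots$ and subgroups $H_i\le\pi_1(N_{k_i})$, of index $d_i$, by induction. Put $d_0=1$. Given the data at step $i-1$, choose $k_i>k_{i-1}$ so large that $k_i^{2/\kappa-1}\ge2d_{i-1}$. The intersection of $\ker\chi_{k_i}$ with the preimage of $H_{i-1}$ has index at most $2d_{i-1}$ in $\pi_1(N_{k_i})$; for $i=1$ we use $\ker\chi_{k_1}$ alone. This intersection is a non-trivial free group, so it has subgroups of every finite index. It thus contains a subgroup $H_i$ with
\[
 k_i^{2/\kappa-1}\le d_i\le2k_i^{2/\kappa-1}.
\]
By construction $Y_i=Y(k_i,H_i)$ covers $Y_{i-1}$. Its genus $g_i=k_id_i+1$ is comparable to $k_i^{2/\kappa}$. Hence $k_i^2$ is comparable to $g_i^\kappa$, and (ii) follows from \eqref{eq:twosided}.

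\emph{Optimality.} The half of a closed spin double of genus $g$ has area $2\pi(g-1)$. Proposition \ref{prop:all} and Lemma \ref{lem:torsion}(i) give $t(Y)\ge e^{-C(s_0)g^2}$. \qed

\paragraph{Concluding remarks.}
Theorem \ref{thm:interval} describes the bottom of $\Bass$. We have not determined the largest admissible $c$, nor the part of the spectrum above it. The reflection is essential in Lemma \ref{lem:stokes}, and we do not know whether the conclusion of Theorem \ref{thm:interval} holds without Assumption \ref{ass:refl}. Likewise, the bound $e^{-Cg^2}$ is proved only for spin doubles. It would be interesting to know whether it holds for every non-zero gap among the covers of a fixed arithmetic surface.

\begin{thebibliography}{DJPP13}

\bibitem[AG25]{AG25} A.~Adve and V.~Giri, \emph{A spectral gap for spinors on hyperbolic surfaces}, arXiv:2506.17092.

\bibitem[AW23]{AW23} N.~Alon and F.~Wei, \emph{The limit points of the top and bottom eigenvalues of regular graphs}, preprint, 2023.

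\bibitem[BW93]{BW93} B.~Boo\ss-Bavnbek and K.~P.~Wojciechowski, \emph{Elliptic Boundary Problems for Dirac Operators}, Birkh\"auser, 1993.

\bibitem[BC19]{BC19} C.~Bordenave and B.~Collins, \emph{Eigenvalues of random lifts and polynomials of random permutation matrices}, Ann. of Math. 190 (2019), 811--875.

\bibitem[DF83]{DF83} H.~Donnelly and C.~Fefferman, \emph{$L^2$-cohomology and index theorem for the Bergman metric}, Ann. of Math. 118 (1983), 593--618.

\bibitem[DJPP13]{DJPP13} I.~Dumitriu, T.~Johnson, S.~Pal and E.~Paquette, \emph{Functional limit theorems for random regular graphs}, Probab. Theory Related Fields 156 (2013), 921--975.

\bibitem[Fay73]{Fay73} J.~D.~Fay, \emph{Theta Functions on Riemann Surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem[GPSX]{GPSX} E.~Gesteau, S.~Pal, D.~Simmons-Duffin and Y.~Xu, \emph{Bounds on spectral gaps of hyperbolic spin surfaces}, arXiv:2311.13330.

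\bibitem[HP24]{HP24} W.~Hide and B.~Petri, preprint on the bass notes of closed arithmetic hyperbolic surfaces, 2024.

\bibitem[La26]{La26} S.~Lahiry, \emph{Matrix Szeg\H{o} function and matrix orthogonal polynomials for multiple cuts}, arXiv:2608.11043.

\bibitem[Ma24]{Ma24} M.~Magee, \emph{The limit points of the bass notes of arithmetic hyperbolic surfaces}, preprint, 2024.

\bibitem[McK70]{McK70} H.~P.~McKean, \emph{An upper bound to the spectrum of $\Delta$ on a manifold of negative curvature}, J. Differential Geom. 4 (1970), 359--366.

\bibitem[Ru23]{Ru23} C.~G.~Rudd, \emph{Stable isoperimetric ratios and the Hodge Laplacian of hyperbolic manifolds}, J. Topol. 16 (2023), 588--633.

\bibitem[Sa23]{Sa23} P.~Sarnak, \emph{Spectra of locally uniform geometries}, Chern Lectures, Berkeley, 2023.

\bibitem[Ta77]{Ta77} K.~Takeuchi, \emph{Arithmetic triangle groups}, J. Math. Soc. Japan 29 (1977), 91--106.

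\bibitem[Wi69]{Wi69} H.~Widom, \emph{Extremal polynomials associated with a system of curves in the complex plane}, Adv. Math. 3 (1969), 127--232.

\end{thebibliography}

\end{document}
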